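\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\No}{\operatorname{No}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Martin's axiom and the number of $L_{\infty\omega_1}$-equivalent non-isomorphic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

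\begin{abstract}
Let $\No(M)$ be the number of isomorphism types of models of cardinality $\aleph_1$ that are $L_{\infty\omega_1}$-equivalent to a given model $M$ of that cardinality. Palyutin proved that in $L$ this number is always $1$ or $2^{\aleph_1}$. We prove that $\MA$ implies that every nonzero cardinal $\le\aleph_1$ is a value of $\No$. Hence under PFA every nonzero cardinal $\le 2^{\aleph_1}$ is a value, and we show that the same can hold with $2^{\aleph_1}$ arbitrarily large. In contrast, Palyutin's dichotomy is consistent with Martin's axiom for $\sigma$-linked forcing together with the uniformization of all ladder systems. The combinatorial core is that under $\MA$ a fixed system of linear equations defines a subspace of codimension one in the space of coherent sequences on $\omega_1$.
\end{abstract}

\section{Introduction}

We write $M\equiv N$ when no sentence of $L_{\infty\omega_1}$ distinguishes the models $M$ and $N$. For a model $M$ of cardinality $\aleph_1$, put
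\[
\No(M)=\bigl|\{N/{\cong} \;:\; |N|=\aleph_1 \text{ and } N\equiv M\}\bigr|.
\]
Thus $1\le\No(M)\le 2^{\aleph_1}$, and the problem is to find out which of these cardinals occur. Our main result is that Martin's axiom gives an answer opposite to the one given by $V=L$.

\begin{maintheorem}\label{thm:MA}
Assume $\MA$. If $1\le\mu\le\aleph_1$ or $\mu=2^{\aleph_1}$, then there is a model $M$ of cardinality $\aleph_1$ with $\No(M)=\mu$. In particular, if also $2^{\aleph_0}=\aleph_2$, as under PFA, then every nonzero cardinal $\le2^{\aleph_1}$ is a value of $\No$.
\end{maintheorem}

The same number can be defined in any infinite cardinality $\kappa$, using $L_{\infty\kappa}$. It is $1$ when $\kappa$ has countable cofinality, by the theorems of Scott \cite{Scott} and Chang \cite{Chang}. Singular cardinals of uncountable cofinality are treated in \cite{Sh189,SV644}. For weakly compact $\kappa$, Shelah \cite{Sh133} obtained all nonzero values $\le\kappa$, and Shelah and V\"ais\"anen \cite{SV718,SV719} identified the values with the numbers of classes of $\Sigma^1_1$ equivalence relations.

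Much less is known at $\aleph_1$. Palyutin \cite{Palyutin} proved that if $V=L$, then $\No(M)\in\{1,2^{\aleph_1}\}$ for every $M$ of cardinality $\aleph_1$. We call this conclusion \emph{the dichotomy}. Shelah \cite{Sh129} extended it, still in $L$, to all uncountable regular cardinals that are not weakly compact. He also noted that the values $\aleph_0$ and $\aleph_1$ are consistent with GCH; see his consistency proof for $\mathrm{Ext}(G,\mathbb Z)=\mathbb Q$ \cite{Sh125}. The finite values were reached by Shelah and V\"ais\"anen \cite{SV646}, again together with GCH. They add a generic ladder system and a generic colouring $b$, uniformize all other colourings modulo $b$, and prove that $b$ stays nonuniform. In these results the model $M$ and the universe of sets are built together, by an iteration designed for the purpose. As far as we know, no standard axiom was known to refute the dichotomy, and no value strictly between $\aleph_1$ and $2^{\aleph_1}$ was known to be consistent. The method of Theorem~\ref{thm:MA} gives these values too.

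\begin{maintheorem}\label{thm:all}
Assume GCH and let $\lambda\ge\aleph_2$ be regular. There is a cardinal preserving generic extension in which Martin's axiom holds, $2^{\aleph_0}=2^{\aleph_1}=\lambda$, and every nonzero cardinal $\mu\le\lambda$ is $\No(M)$ for some model $M$ of cardinality $\aleph_1$.
\end{maintheorem}

Palyutin's proof uses $\diamondsuit_S$ for all stationary $S\subseteq\omega_1$, and the earlier counterexamples use uniformization. By analogy with the Whitehead problem, one might expect that uniformization is all that is needed in Theorem~\ref{thm:MA}. This is not so.

\begin{maintheorem}\label{thm:dich}
If ZF is consistent, then so is ZFC together with the following statements: $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$; Martin's axiom holds for $\sigma$-linked forcing notions; every $2$-colouring of every ladder system on $\omega_1$ can be uniformized; and the dichotomy holds.
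\end{maintheorem}

We describe the idea of Theorem~\ref{thm:MA}. In the known examples the isomorphism types correspond to the elements of a quotient, such as colourings modulo uniform colourings, and forcing is used to make this quotient small but nonzero. Under $\MA$ the quotient given by an ordinary ladder system is zero. We start instead from a large quotient that is nonzero in ZFC, namely coherent sequences modulo trivial ones, and we give the models additional isomorphisms. There are two steps.
\begin{enumerate}
\item We write down a system of linear equations whose right-hand side depends on a coherent sequence $c$. Under $\MA$ the sequences $c$ for which it is solvable form a subspace of codimension one. This extends Todorcevic's theorem \cite{Lipschitz} that, under $\MA$, a coherent Aronszajn tree determines an ultrafilter on $\omega_1$.
\item We add to the models a part whose automorphisms are the solutions of the system. By itself this would produce many new equivalent models. We prevent that by attaching the new part to a countable set, in such a way that no automorphism is lost.
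\end{enumerate}

Section~\ref{sec:prel} fixes notation and Section~\ref{sec:comb} carries out the first step. In Section~\ref{sec:models} we build the models. We prove there that, under $\MA$, the number of orbits of the automorphism group of a model of cardinality $\le\aleph_1$ on the dual of a definable vector space over the two-element field is always a value of $\No$. Theorem~\ref{thm:MA} follows. Theorem~\ref{thm:all} is proved in Section~\ref{sec:large}. Section~\ref{sec:dich} proves Theorem~\ref{thm:dich} and can be read directly after Section~\ref{sec:prel}.

\section{Preliminaries}\label{sec:prel}

For functions or sets, $x=^*y$ means that $x$ and $y$ differ at only finitely many points. The field with two elements is $F$, and all vector spaces are over $F$. For standard facts on forcing we refer to \cite{Kunen}.

\subsection{Equivalent Models}

Vocabularies are finitary and have cardinality $\le\aleph_1$. We regard them as relational, by replacing operations with their graphs and constants with singleton predicates. We use the following standard facts; see \cite{Dickmann}.

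\begin{fact}\label{fact:karp}\leavevmode
\begin{enumerate}
\item $M\equiv N$ if and only if there is a nonempty family $\mathcal I$ of partial isomorphisms from $M$ to $N$ with this property: for all $p\in\mathcal I$ and all countable $X\subseteq M$, $Y\subseteq N$, there is $q\supseteq p$ in $\mathcal I$ with $X\subseteq\dom q$ and $Y\subseteq\ran q$.
\item If $\bar a,\bar b$ are countable sequences and $(M,\bar a)\equiv(N,\bar b)$, then for every countable sequence $\bar a'$ in $M$ there is $\bar b'$ in $N$ with $(M,\bar a,\bar a')\equiv(N,\bar b,\bar b')$.
\end{enumerate}
\end{fact}

If $B$ is a common subset of $M$ and $N$, then $M\equiv_BN$ means $(M,b)_{b\in B}\equiv(N,b)_{b\in B}$. This holds if and only if there is a family as in (a) all of whose members include the identity on $B$.

\subsection{Coherent Sequences}

A \emph{coherent sequence} is a sequence $c=\langle c_\alpha:\alpha<\omega_1\rangle$ of functions $c_\alpha:\alpha\to F$ such that $c_\alpha=^*c_\beta\res\alpha$ whenever $\alpha<\beta$. It is \emph{trivial} if there is $f:\omega_1\to F$ with $c_\alpha=^*f\res\alpha$ for all $\alpha$. The coherent sequences form a vector space $\Coh$, and the trivial ones form a subspace $\Triv$. For a coherent $c$ and $\theta<\omega_1$, the set $\{c_\alpha\res\theta:\alpha\ge\theta\}$ is countable.

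It is classical that $\Triv\ne\Coh$. Indeed, take injections $g_\alpha:\alpha\to\omega$ with $g_\alpha=^*g_\beta\res\alpha$ for $\alpha<\beta$, as in the construction of an Aronszajn tree in \cite[Chapter II]{Kunen}. For $\omega\xi+n<\alpha$, let $e_\alpha(\omega\xi+n)=1$ if and only if $g_\alpha(\xi)=n$. Then $e$ is coherent. Suppose $f$ witnessed that $e$ is trivial. By Fodor's lemma, $e_\alpha+f\res\alpha$ would have the same finite support for uncountably many $\alpha$ with $\omega\alpha=\alpha$. The union of the corresponding $g_\alpha$ would be an injection of $\omega_1$ into $\omega$.

Fix $e\in\Coh\setminus\Triv$. Write $\alpha\perp\beta$ if $e_\alpha$ and $e_\beta$ differ at some point of their common domain, and let $\Delta(\alpha,\beta)$ be the least such point. Since $e$ is not trivial,
\begin{equation}\label{eq:perp}
\text{every uncountable subset of $\omega_1$ contains some $\alpha\perp\beta$.}
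\end{equation}
For $c\in\Coh$ and $\alpha\perp\beta$, put
\[
\partial c(\alpha,\beta)=c_\alpha(\xi)+c_\beta(\xi),\qquad\text{where }\xi=\Delta(\alpha,\beta).
\]
This is linear in $c$, and $\partial e(\alpha,\beta)=1$.

\section{The Combinatorial Problem}\label{sec:comb}

Fix distinct points $r_\alpha\in2^\omega$, $\alpha<\omega_1$. Let $C$ be the vector space of continuous functions from $2^\omega$ into $F$. Let $G_\alpha$ be the space of finitely supported functions from $\alpha$ into $C$. Both $C$ and $G_\alpha$ are countable.

\begin{definition}
A \emph{certificate} for $c\in\Coh$ is a sequence $u\in\prod_{\alpha<\omega_1}G_\alpha$ such that for all $\alpha\perp\beta$ and $\xi=\Delta(\alpha,\beta)$,
\begin{equation}\label{eq:cert}
\partial c(\alpha,\beta)=u_\alpha(\xi)(r_\beta)+u_\beta(\xi)(r_\alpha).
\end{equation}
The set of all $c\in\Coh$ that have a certificate is denoted by $\Cert$.
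\end{definition}

The equations \eqref{eq:cert} are linear in the pair $(c,u)$, so $\Cert$ is a subspace of $\Coh$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:phi}
Assume $\MA$. There is a linear map $\varphi:\Coh\to F$ with kernel $\Cert$ such that $\varphi(e)=1$ and $\varphi$ vanishes on $\Triv$.
\end{theorem}

The next two lemmas are theorems of ZFC.

\begin{lemma}\label{lem:sound}
$e\notin\Cert+\Triv$.
\end{lemma}

\begin{proof}
Suppose $e=z+t$, where $u$ is a certificate for $z$ and $t_\alpha=^*f\res\alpha$ for all $\alpha$. By Fodor's lemma there are $\theta<\omega_1$ and a stationary set $S$ of limit ordinals above $\theta$ such that, for $\alpha\in S$, both $u_\alpha$ and $t_\alpha+f\res\alpha$ vanish on $[\theta,\alpha)$. We may assume that $e_\alpha\res\theta$ is the same for all $\alpha\in S$. By \eqref{eq:perp} there are $\alpha\perp\beta$ in $S$, and then $\Delta(\alpha,\beta)\ge\theta$. So $\partial z(\alpha,\beta)=0$ by \eqref{eq:cert}, and also $\partial t(\alpha,\beta)=0$. This contradicts $\partial e(\alpha,\beta)=1$.
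\end{proof}

For $c\in\Coh$, let $\mathbb P_c$ be the set of all $p=\langle p_\alpha:\alpha\in\dom p\rangle$ such that $\dom p$ is a finite subset of $\omega_1$, $p_\alpha\in G_\alpha$, and \eqref{eq:cert} holds, with $p$ in place of $u$, for all $\alpha\perp\beta$ in $\dom p$. It is ordered by reverse inclusion.

For each $\alpha$, the conditions with $\alpha$ in their domain are dense. Indeed, if $\alpha\notin\dom p$, then each $\beta\in\dom p$ with $\beta\perp\alpha$ prescribes just one value of $p_\alpha$, namely $p_\alpha(\Delta(\alpha,\beta))(r_\beta)$. As the $r_\beta$ are distinct, these finitely many demands can be met. Consequently, if $\MA$ holds and $\mathbb P_c$ is c.c.c., then $c\in\Cert$.

\begin{lemma}\label{lem:ccc}
Suppose $\mathbb P_c$ is not c.c.c. Then every stationary $S\subseteq\omega_1$ has a stationary subset $S'$ such that $\partial c(\gamma,\delta)=1$ for all $\gamma\perp\delta$ in $S'$.
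\end{lemma}

\begin{proof}
We may assume that $S$ consists of limit ordinals. Take an uncountable antichain. After thinning it out, the domains form a $\Delta$-system with root $R$, the conditions agree on $R$, and each domain has $n$ elements outside $R$. Choose distinct members $p^\delta$, $\delta\in S$, of this antichain such that
\[
\dom p^\delta\setminus R=\{\alpha(\delta,i):i<n\}\quad\text{is disjoint from }\delta.
\]
By coherence and Fodor's lemma, there are $\theta$ and a stationary $S'\subseteq S\setminus(\theta+1)$ such that:
\begin{enumerate}
\item if $\delta\in S'$ and $\alpha=\alpha(\delta,i)$, then on the interval $[\theta,\delta)$ the function $e_\alpha$ agrees with $e_\delta$, the function $c_\alpha$ agrees with $c_\delta$, and $p^\delta_\alpha$ vanishes.
\end{enumerate}
By shrinking $S'$ we can also arrange that the following objects do not depend on $\delta\in S'$, since there are only countably many possibilities for them:
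\begin{enumerate}\setcounter{enumi}{1}
\item $e_\delta\res\theta$, and $e_{\alpha(\delta,i)}\res\theta$, $c_{\alpha(\delta,i)}\res\theta$, $p^\delta_{\alpha(\delta,i)}\res\theta$ for $i<n$;
\item the finitely supported functions $\xi\mapsto p^\delta_{\alpha(\delta,i)}(\xi)(r_{\alpha(\delta,j)})$, $\xi<\theta$, for $i,j<n$.
\end{enumerate}

Suppose $\gamma\perp\delta$ are in $S'$ and $\partial c(\gamma,\delta)=0$. We get a contradiction by showing that $p^\gamma\cup p^\delta$ is a condition. We need only check \eqref{eq:cert} for $\alpha=\alpha(\gamma,i)$ and $\beta=\alpha(\delta,j)$. By (b), the ordinal $\zeta=\Delta(\gamma,\delta)$ satisfies $\theta\le\zeta<\min\{\gamma,\delta\}$.

Assume first that $e_\alpha\res\theta=e_\beta\res\theta$. Then (a) gives $\Delta(\alpha,\beta)=\zeta$ and $\partial c(\alpha,\beta)=\partial c(\gamma,\delta)=0$. It also gives $p^\gamma_\alpha(\zeta)=p^\delta_\beta(\zeta)=0$. So both sides of \eqref{eq:cert} are $0$.

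Assume next that $\xi=\Delta(\alpha,\beta)<\theta$. Let $\alpha'=\alpha(\delta,i)$ and $\beta'=\alpha(\gamma,j)$. By (b), $\Delta(\alpha,\beta')=\xi$ and $\partial c(\alpha,\beta)=\partial c(\alpha,\beta')$. By (b) and (c),
\[
p^\gamma_\alpha(\xi)(r_\beta)=p^\delta_{\alpha'}(\xi)(r_\beta)=p^\gamma_\alpha(\xi)(r_{\beta'}),
\qquad
p^\delta_\beta(\xi)(r_\alpha)=p^\gamma_{\beta'}(\xi)(r_\alpha).
\]
Thus the equation for $\alpha,\beta$ is, term by term, the equation for $\alpha,\beta'$. The latter holds because $p^\gamma$ is a condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $c\in\Coh$. Suppose that neither $\mathbb P_c$ nor $\mathbb P_{c+e}$ is c.c.c. Two applications of Lemma~\ref{lem:ccc} give a stationary set on which $\partial c(\gamma,\delta)=1$ and $\partial(c+e)(\gamma,\delta)=1$ whenever $\gamma\perp\delta$. Since $\partial e=1$, this contradicts \eqref{eq:perp}.

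So by $\MA$ one of $c$ and $c+e$ is in $\Cert$. By Lemma~\ref{lem:sound}, $e\notin\Cert$. Hence $\Coh=\Cert\oplus Fe$, and we let $\varphi$ give the coefficient of $e$. If $t\in\Triv$ and $\varphi(t)=1$, then $e=(e+t)+t\in\Cert+\Triv$, contrary to Lemma~\ref{lem:sound}.
\end{proof}

\begin{remark}
For $X\subseteq\omega_1$ let $Xe$ be the coherent sequence obtained by multiplying each $e_\alpha$ by the characteristic function of $X$. Then $\{X:\varphi(Xe)=1\}$ is Todorcevic's ultrafilter \cite{Lipschitz}, which is generated by the sets $\{\Delta(\alpha,\beta):\alpha\perp\beta\text{ in }S\}$ for uncountable $S$. The stabilization in Lemma~\ref{lem:ccc} is of the kind used in that paper. What we need beyond the ultrafilter is that $\varphi$ is defined on all of $\Coh$ and that membership in its kernel has a \emph{linear} witness. This allows a witness to be turned into an isomorphism.
\end{remark}

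\section{The Models}\label{sec:models}

Let $A$ be a model of cardinality $\le\aleph_1$ which has a unary predicate $E$ and an operation making $E$ a vector space. The group $\Aut(A)$ acts on the space $E^*$ of all linear maps $E\to F$.

\begin{theorem}\label{thm:orbits}
Assume $\MA$. There is a model $M$ of cardinality $\aleph_1$ such that $\No(M)$ is the number of orbits of $\Aut(A)$ on $E^*$.
\end{theorem}

\subsection{Coding Coherent Sequences}

As in \cite{SV646}, the models are assembled from affine copies of vector spaces. Let $H_\alpha$ be the space of finitely supported functions from $\alpha$ into $F$. For a linear map $c:E\to\Coh$ we write $c^v$ for $c(v)$.

\begin{definition}\label{def:model}
For a linear map $c:E\to\Coh$, the model $M_c$ is defined as follows.
\begin{enumerate}
\item The universe is the disjoint union of $A$ and the following \emph{sorts}:
\[
\begin{array}{ll}
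P_{\alpha\xi}=E\times F\quad(\xi<\alpha<\omega_1),\qquad & U_\alpha=E\times G_\alpha\quad(\alpha<\omega_1),\\[2pt]
Q_\xi=E\times F\quad(\xi<\omega_1), & W_\alpha=E\times H_\alpha\quad(\alpha<\omega_1).
\end{array}
\]
There are predicates for $A$, for each sort, and for the set
\[
B=A\cup\bigcup_{\xi<\alpha}P_{\alpha\xi}\cup\bigcup_\alpha U_\alpha .
\]
\item The set $A$ carries its given structure. Each sort $E\times G$ carries its addition, its projection onto $E\subseteq A$, and a constant for every element $(0,g)$. We say that $(v,g)$ lies \emph{over} $v$.
\item For $\alpha\perp\beta$ and $\xi=\Delta(\alpha,\beta)$, the relation $S_{\alpha\beta}\subseteq P_{\alpha\xi}\times P_{\beta\xi}\times U_\alpha\times U_\beta$ consists of all $((v,a),(v,b),(v,s),(v,t))$ with
\[
a+b=s(\xi)(r_\beta)+t(\xi)(r_\alpha).
\]
\item For $\xi<\alpha$, the relation $R_{\alpha\xi}\subseteq P_{\alpha\xi}\times Q_\xi\times W_\alpha$ consists of all $((v,a),(v,b),(v,w))$ with
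\[
a+b+w(\xi)=c^v_\alpha(\xi).
\]
\end{enumerate}
\end{definition}

Each $M_c$ has cardinality $\aleph_1$, and only the relations $R_{\alpha\xi}$ depend on $c$. We write $M_0$ for the model given by the zero map.

We first describe the isomorphisms. The bijections preserving the structure in (a) and (b) are exactly those that act on $A$ as an automorphism $\pi$, and on each sort $E\times G$ as
\[
(v,g)\mapsto(\pi v,\,g+h(v))
\]
for some linear $h:E\to G$. For the sorts $P_{\alpha\xi}$, $U_\alpha$, $Q_\xi$ and $W_\alpha$, denote $h(v)$ by $z^v_\alpha(\xi)$, $u^v_\alpha$, $f^v(\xi)$ and $w^v_\alpha$, respectively. Such a bijection preserves all $S_{\alpha\beta}$ if and only if
\begin{equation}\label{eq:S}
z^v_\alpha(\xi)+z^v_\beta(\xi)=u^v_\alpha(\xi)(r_\beta)+u^v_\beta(\xi)(r_\alpha)
\end{equation}
for all $v\in E$, $\alpha\perp\beta$ and $\xi=\Delta(\alpha,\beta)$. For a given $\alpha$, it carries the relations $R_{\alpha\xi}$ of $M_c$ onto those of $M_d$ if and only if
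\begin{equation}\label{eq:R}
c^v_\alpha+d^{\pi v}_\alpha=z^v_\alpha+f^v\res\alpha+w^v_\alpha\qquad\text{for all }v\in E.
\end{equation}

\begin{lemma}\label{lem:iso}
Assume $\MA$. Then $M_c\cong M_d$ if and only if $\varphi\circ c=\varphi\circ d\circ\pi$ for some $\pi\in\Aut(A)$.
\end{lemma}

\begin{proof}
Take an isomorphism, with $\pi,z,u,f,w$ as above. By \eqref{eq:R}, the sequence $c^v+d^{\pi v}+z^v$ is trivial, so in particular $z^v$ is coherent. By \eqref{eq:S}, $z^v\in\Cert$. Hence $\varphi(c^v)=\varphi(d^{\pi v})$.

Conversely, given $\pi$, put $z^v=c^v+d^{\pi v}$. Then $z^v\in\Cert$ for all $v$. Choose a certificate $u^v$ of $z^v$ for each $v$ in a basis of $E$, and extend linearly. Let $f=0$ and $w=0$. Then \eqref{eq:S} and \eqref{eq:R} hold.
\end{proof}

\begin{lemma}\label{lem:class}\leavevmode
\begin{enumerate}
\item $M_c\equiv_BM_d$ for all linear $c,d:E\to\Coh$.
\item If $B^N=B$ and $N\equiv_BM_0$, then $N\cong M_c$ for some linear $c:E\to\Coh$.
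\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\gamma<\omega_1$ let $D_\gamma=B\cup\bigcup_{\xi<\gamma}Q_\xi\cup\bigcup_{\alpha\le\gamma}W_\alpha$. Suppose $v\mapsto f^v$ is a linear map from $E$ into $F^\gamma$ with $f^v=^*c^v_\gamma+d^v_\gamma$ for all $v$. By coherence,
\[
w^v_\alpha=c^v_\alpha+d^v_\alpha+f^v\res\alpha
\]
belongs to $H_\alpha$ for every $\alpha\le\gamma$. With $\pi$ the identity, $z=0$ and $u=0$, equation \eqref{eq:S} holds and so does \eqref{eq:R} for $\alpha\le\gamma$. Thus we obtain a partial isomorphism from $M_c$ to $M_d$ which maps $D_\gamma$ onto itself and is the identity on $B$.

Let $\mathcal I$ be the family of all maps obtained in this way. It is nonempty, as we can take $\gamma=0$. If $\gamma<\delta$, extend each $f^v$ by the restriction of $c^v_\delta+d^v_\delta$ to $[\gamma,\delta)$. This extends the given map to a member of $\mathcal I$ with domain $D_\delta$. Every countable set is included in some $D_\delta$, so Fact~\ref{fact:karp}(a) applies.

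(b) All elements of $B$ are named, so $N$ and $M_0$ induce the same structure on $B$. Sentences true in $M_0$ say that the rest of the universe is the disjoint union of the sorts $Q_\xi$ and $W_\alpha$, and that each relation holds only between elements of the intended sorts. They also say that each of these sorts is a vector space which projects linearly onto $E$, the kernel being the named copy of $F$ or $H_\alpha$. After choosing linear sections of the projections, we may therefore assume that $N$ differs from $M_0$ only in the relations $R_{\alpha\xi}$.

Fix $\xi<\alpha$. The triples in $P_{\alpha\xi}\times Q_\xi\times W_\alpha$ whose entries lie over a common element form the space $E\times F\times F\times H_\alpha$. In $M_0$, and hence in $N$, the relation $R_{\alpha\xi}$ is a subspace of it which projects onto $E$, and its part over $0$ is given by $a+b+w(\xi)=0$. It follows that there is a unique linear map $v\mapsto c^v_\alpha(\xi)$ for which $R^N_{\alpha\xi}$ has the form in Definition~\ref{def:model}(d).

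It remains to see that each $c^v$ is coherent. Fix $v$ and $\alpha<\beta$. Let $o_{\alpha\xi}$ and $o_{\beta\xi}$ be the elements $(v,0)$ of $P_{\alpha\xi}$ and $P_{\beta\xi}$; they belong to $B$. Consider the sentence saying that there are $x\in W_\alpha$ and $y\in W_\beta$ over $v$ such that
\[
\bigvee_{s\in[\alpha]^{<\omega}}\ \bigwedge_{\xi\in\alpha\setminus s}\ \forall q\in Q_\xi\ \bigl(R_{\alpha\xi}(o_{\alpha\xi},q,x)\leftrightarrow R_{\beta\xi}(o_{\beta\xi},q,y)\bigr).
\]
It is true in $M_0$, hence in $N$. Since members of $H_\alpha$ and $H_\beta$ have finite support, in $N$ it says that $c^v_\alpha=^*c^v_\beta\res\alpha$.
\end{proof}

\subsection{Removing the Constants}

The two lemmas do not yet compute a value of $\No$. Lemma~\ref{lem:class}(b) needs constants for $B$, while the isomorphisms in Lemma~\ref{lem:iso} move $B$. The next lemma reconciles them. Its forcing argument is a form of almost disjoint coding \cite{MartinSolovay}. Independent families and Martin's axiom are combined in a related way in Shelah's categorical examples in \cite[Section 6]{Sh88}.

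\begin{lemma}\label{lem:forget}
Assume $\MA$. Let $M$ be any model of cardinality $\aleph_1$ with a unary predicate $B$. Let $\mathcal K$ be the class of all $N$ of cardinality $\aleph_1$ such that $B^N=B$ and $N\equiv_BM$. Then there is a model $M^+$ of cardinality $\aleph_1$ such that $\No(M^+)$ is the number of isomorphism types in $\mathcal K$, where isomorphisms are not required to fix $B$ pointwise.
\end{lemma}

\begin{proof}
Fix an independent family $\langle X_b:b\in B\rangle$ of subsets of $\omega$. Thus every intersection of finitely many of these sets with the complements of finitely many others is infinite. Let
\[
Y=\{X\subseteq\omega:X=^*X_b\text{ for some }b\in B\},
\]
and let $\rho:Y\to B$ send $X$ to the unique such $b$. For $N\in\mathcal K$, let $N^+$ be the disjoint union of $N$, $\omega$ and $Y$. It has the structure of $N$, predicates for the three parts, the membership relation between $\omega$ and $Y$, and the function $\rho$. The elements of $\omega$ are not named. It suffices to prove three claims.

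\emph{If $N\in\mathcal K$, then $N^+\equiv M^+$.} Take a family of partial isomorphisms witnessing $N\equiv_BM$, and extend its members by the identity on $\omega\cup Y$.

\emph{If $|N'|=\aleph_1$ and $N'\equiv M^+$, then $N'\cong N^+$ for some $N\in\mathcal K$.} Apply Fact~\ref{fact:karp}(b) to the enumeration of $\omega$ in $M^+$. The resulting sequence enumerates the corresponding part of $N'$, so after renaming we have $N'\equiv_\omega M^+$. With constants for $\omega$, each $X\in Y$ is defined in $M^+$ by listing its members and nonmembers, and each $b\in B$ is defined as $\rho(X_b)$. That these formulas define distinct elements, that they exhaust $Y$ and $B$, and the values of $\rho$, are all expressed by sentences. So after another renaming $N'=N^+$ for a model $N$ with $B^N=B$. Replacing the constants for $B$ by their definitions and relativizing, we get $N\equiv_BM$. Finally, $N$ is uncountable because $M$ is.

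\emph{For $N_0,N_1\in\mathcal K$, we have $N_0^+\cong N_1^+$ if and only if $N_0\cong N_1$.} One direction is by restriction. For the other, let $\iota:N_0\to N_1$ be an isomorphism. It permutes $B$. It is enough to find a permutation $\sigma$ of $\omega$ with
\begin{equation}\label{eq:sigma}
\sigma[X_b]=^*X_{\iota(b)}\qquad\text{for all }b\in B,
\end{equation}
for then $\iota$, $\sigma$ and $X\mapsto\sigma[X]$ together form an isomorphism $N_0^+\to N_1^+$.

Consider the pairs $(s,J)$, where $s$ is a finite partial injection from $\omega$ into $\omega$ and $J\subseteq B$ is finite. Let $(s',J')\le(s,J)$ if $s'\supseteq s$, $J'\supseteq J$, and
\[
n\in X_b\iff m\in X_{\iota(b)}\qquad\text{for all }(n,m)\in s'\setminus s\text{ and }b\in J.
\]
This forcing is $\sigma$-centered. By independence, any given integer can be added to the domain or to the range of $s$. Any given $b$ can be added to $J$. A filter meeting these $\le\aleph_1$ dense sets gives a permutation satisfying \eqref{eq:sigma}.
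\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Apply Lemma~\ref{lem:forget} to $M_0$ and $B$. By Lemma~\ref{lem:class}, the class $\mathcal K$ consists, up to isomorphism, of the models $M_c$. Every $x\in E^*$ has the form $\varphi\circ c$: take $c^v=x(v)e$. By Lemma~\ref{lem:iso}, the map $M_c\mapsto\varphi\circ c$ induces a bijection between the isomorphism types in $\mathcal K$ and the orbits on $E^*$.
\end{proof}

\subsection{Counting Orbits}

A \emph{coloured order} is a linear order with at most $\aleph_1$ unary predicates. By a \emph{cut} we mean any initial segment, including the empty one and the whole order.

\begin{lemma}\label{lem:cuts}
Assume $\MA$, and let $L$ be a coloured order of cardinality $\le\aleph_1$. Then the number of orbits of $\Aut(L)$ on the cuts of $L$ is a value of $\No$.
\end{lemma}

\begin{proof}
Let $E$ be the vector space with basis $\{v_l:l\in L\}$, and let $E_l$ be the span of $\{v_k:k\le l\}$. Let $A$ be the disjoint union of the coloured order $L$ and the vector space $E$, with the relation ``$v\in E_l$''. The restriction map $\Aut(A)\to\Aut(L)$ is onto, since we can permute the basis.

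For $x\in E^*$, let $I(x)$ be the cut $\{l:x\text{ vanishes on }E_l\}$. The map $x\mapsto I(x)$ is equivariant. For a cut $I$, define $x_I$ by letting $x_I(v_l)$ be $0$ for $l\in I$ and $1$ for $l\notin I$. Then $I(x_I)=I$. By Theorem~\ref{thm:orbits}, it remains to show that every $x$ is in the orbit of $x_{I(x)}$.

For each $l\notin I(x)$ with $x(v_l)=0$, choose $l'<l$ with $x(v_{l'})=1$, and put $\pi v_l=v_l+v_{l'}$. Let $\pi$ fix the other basis vectors, among which are all the $v_{l'}$. Then $\pi$ is a linear involution preserving every $E_l$. Together with the identity on $L$ it is an automorphism of $A$, and $x\circ\pi=x_{I(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
We apply Lemma~\ref{lem:cuts} to rigid orders. For $1\le k<\omega$, the ordinal $k-1$ has $k$ cuts. The ordinals $\omega$ and $\omega_1$ have $\aleph_0$ and $\aleph_1$ cuts, respectively. The rationals, with a separate colour for each point, have $2^{\aleph_0}$ cuts, and $2^{\aleph_0}=2^{\aleph_1}$ under $\MA$.
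\end{proof}

\begin{remark}
The models themselves are defined in ZFC, and Martin's axiom is used only to count. For the value $2$ one can take $A=E=F$, and the two models are $M_0^+$ and $M_e^+$. The vocabulary can be made finite. The relations in the models obtained from Lemma~\ref{lem:cuts} have at most four places, so they can be indexed by a new sort $(\omega_1,<)$. Every element of that sort is definable in $L_{\infty\omega}$, so $\No$ does not change.
\end{remark}

\section{Values Between $\aleph_1$ and $2^{\aleph_1}$}\label{sec:large}

In this section a \emph{tree} is a subset $T$ of $2^{<\omega_1}$ closed under initial segments. A \emph{branch} of $T$ is a function $b\in2^{\omega_1}$ all of whose proper initial segments are in $T$.

\begin{theorem}\label{thm:tree}
Assume $\MA$. If a tree of cardinality $\aleph_1$ has exactly $\mu\ge\aleph_1$ branches, then $\mu$ is a value of $\No$.
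\end{theorem}

\begin{proof}
Let $T$ be the tree. By Lemma~\ref{lem:cuts} we need a coloured order of cardinality $\aleph_1$ with $\mu$ orbits of cuts. The lexicographic order of $T$ may have $2^{\aleph_0}$ cuts that do not come from branches. We make the order homogeneous enough that these contribute only $\aleph_1$ orbits.

Order $T$ lexicographically, each node preceding its extensions. Let $K$ be this order with a copy of the negative integers placed below it. Let $L$ be the set of finite sequences
\[
\langle(k_0,i_0),\dots,(k_n,i_n)\rangle,\qquad k_j\in K,\quad i_0,\dots,i_{n-1}\in\{1,2\},\quad i_n=0,
\]
ordered lexicographically. Give such a sequence the colour $k_n$. All isomorphisms below preserve colours.

\emph{Step 1: every interval $(s,t)$ with $s<t$ contains a convex copy of $L+L$.} Write $s=r\cat(k,0)$. The point $s$ is immediately followed by its \emph{block}
\[
r\cat(k,1)\cat L\ \cup\ r\cat(k,2)\cat L,
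\]
which is a convex copy of $L+L$. If $t$ is not in this block, we are done. Otherwise $t=r\cat(k,i)\cat t'$. Take $k'\in K$ below the first $K$-coordinate of $t'$. Then the block of $r\cat(k,i)\cat(k',0)$ lies between $s$ and $t$.

\emph{Step 2: the cuts $I$ such that $I$ has cofinality $\omega$ and $L\setminus I$ has coinitiality $\omega$ form at most one orbit.} We use Lindenbaum's observation that
\begin{equation}\label{eq:lind}
L\cong X+L+Y\quad\text{implies}\quad X+L\cong L\cong L+Y.
\end{equation}
Indeed, iterating the given isomorphism shows that $L\cong(X+X+\cdots)+Z+(\cdots+Y+Y)$ for some $Z$.

Suppose $J$ is a convex subset of $L$ of the form $L+Z+L$, say $L=X+J+Y$. Applying \eqref{eq:lind} to each of the two copies gives $X+L\cong L$ and $L+Y\cong L$. Hence $J\cong L$. Also by \eqref{eq:lind}, an initial segment of $L$ that ends with a copy of $L$ is isomorphic to $L$, and so is a final segment that begins with one.

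Now let $I$ be as stated. By Step 1 there is an increasing $\omega$-sequence of disjoint convex copies of $L+L$ that is cofinal in $I$. Cutting each copy in the middle shows that $I\cong L+L+\cdots$. In the same way $L\setminus I\cong\cdots+L+L$. So any two such cuts are conjugate.

\emph{Step 3: there are at most $\mu$ other cuts.} There are at most $\aleph_1$ cuts for which one side is empty or has an endpoint at the cut. Each remaining cut is determined by a strictly monotone sequence $\langle s_\xi:\xi<\omega_1\rangle$ in $L$. After thinning out, the $s_\xi$ have the form $r\cat(k_\xi,i)\cat s'_\xi$ for fixed $r$ and $i$, where $\langle k_\xi\rangle$ is strictly monotone in $T$. The cut of $L$ is then determined by $r$ and the cut of $K$ given by $\langle k_\xi\rangle$.

By induction on $\alpha<\omega_1$, almost all $k_\xi$ extend one node of length $\alpha$, where ``almost all'' means all but countably many. At successor steps this holds because the next digit is monotone, and at limit steps because $\alpha$ is countable. These nodes form a branch $b$. A node $t$ is below almost all $k_\xi$ if and only if it is below $b\res\alpha$ for large $\alpha$. So $b$ determines the cut of $K$, and there are at most $\aleph_1\cdot\mu=\mu$ possibilities in all.

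\emph{Step 4: there are at least $\mu$ orbits.} For a branch $b$, the points $s^b_\xi=\langle(b\res\xi,0)\rangle$, $\xi<\omega_1$, form a strictly increasing continuous sequence in $L$. Let $I_b$ be the cut in which it is cofinal. Suppose an automorphism $\sigma$ maps $I_b$ onto $I_{b'}$. Then $\langle\sigma(s^b_\xi)\rangle$ and $\langle s^{b'}_\xi\rangle$ are continuous increasing sequences cofinal in the same cut, so they agree on a club of $\xi$. Comparing colours gives $b\res\xi=b'\res\xi$ on that club. Hence $b=b'$.
\end{proof}

To prove Theorem~\ref{thm:all} we add Kurepa trees in the standard way, as is done for weakly compact cardinals in \cite{SV718,SV719}. We must check that forcing Martin's axiom adds no branches. The reason is that the generic Kurepa tree has no Aronszajn subtree; compare \cite{Subtrees}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
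For each cardinal $\mu$ with $\aleph_2\le\mu\le\lambda$, let $\mathbb K_\mu$ consist of the pairs $(t,f)$ such that, for some $\alpha<\omega_1$, $t\subseteq2^{\le\alpha}$ is a countable tree and $f$ is a nonempty countable partial function from $\mu$ into $t\cap2^\alpha$. We call $\alpha$ the height of the condition. A stronger condition end-extends $t$, has a domain including $\dom f$, and extends each node $f(i)$.

Let $\mathbb K$ be the countable support product of the $\mathbb K_\mu$. It is $\sigma$-closed, has cardinality $\lambda$, and is $\aleph_2$-c.c. by the $\Delta$-system lemma. So it preserves cardinals and cofinalities, and it forces $2^{<\lambda}=\lambda$. The $\mu$th factor adds a tree $T_\mu$ with countable levels, together with distinct branches $b_i$, $i<\mu$.

We claim that in $V^{\mathbb K}$ every uncountable tree $S\subseteq T_\mu$ has some $b_i$ as a branch. Suppose $p$ forces that $\dot S\subseteq T_\mu$ is a tree with no $b_i$ as a branch. Using $\sigma$-closure, choose $p\ge p_0\ge p_1\ge\cdots$, whose $\mu$th coordinates $(t_n,f_n)$ have strictly increasing heights, such that
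\[
p_{n+1}\Vdash f_{n+1}(i)\notin\dot S\qquad\text{for all }i\in\dom f_n.
\]
There is a lower bound whose $\mu$th coordinate has a top level consisting exactly of the nodes $\bigcup_nf_n(i)$, for $i\in\bigcup_n\dom f_n$. It forces that $\dot S$ misses this level, and hence that $\dot S$ is countable. This proves the claim.

Over $V^{\mathbb K}$, force Martin's axiom and $2^{\aleph_0}=\lambda$ by the usual c.c.c. iteration. Suppose a condition $q$ forces that $\dot b$ is a branch of $T_\mu$ different from all $b_i$. The nodes that some $q'\le q$ forces to be initial segments of $\dot b$ form an uncountable tree $S\in V^{\mathbb K}$. By the claim, some $b_i$ is a branch of $S$. By the c.c.c. there is $\alpha<\omega_1$ such that $q\Vdash\dot b\res\alpha\ne b_i\res\alpha$. Then $b_i\res\alpha\notin S$, a contradiction.

So in the final model $T_\mu$ has exactly $\mu$ branches. Theorems~\ref{thm:MA} and~\ref{thm:tree} now give all nonzero values $\le\lambda$.
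\end{proof}

\section{The Dichotomy with Uniformization}\label{sec:dich}

In Section~\ref{sec:comb} the value of $\varphi(c)$ was decided by which of two forcing notions is c.c.c. We now show that the dichotomy can survive if we only use forcing notions whose chain condition cannot be destroyed.

\subsection{Definition of the Forcing}

Call a forcing notion \emph{robust} if it is c.c.c. in every generic extension that preserves $\omega_1$. A robust forcing remains robust in any such extension. Every $\sigma$-linked forcing is robust. So is the usual forcing with finite conditions for uniformizing a $2$-colouring of a ladder system: it is c.c.c. in ZFC \cite{DevlinShelah}, and its definition is absolute.

We use finite support iterations whose iterands are preorders on $\omega_1$ and whose conditions are finite functions into $\omega_1$. Such an iteration is computed in the same way in every model containing the names for the iterands. If the iterands are forced to be robust, then the iteration $\langle\mathbb P_\alpha\rangle$ is robust. To see this, let $V'$ be a generic extension of $V$ with the same $\omega_1$. Suppose inductively that $\mathbb P_\alpha$ is c.c.c. in $V'$, and let $H$ be $\mathbb P_\alpha$-generic over $V'$. Then $V'[H]$ is a generic extension of $V[H]$ with the same $\omega_1$, so the next iterand is c.c.c. there. Limit stages preserve the c.c.c. as usual.

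Let $V$ satisfy GCH. Let $\mathbb C$ add $\aleph_2$ Cohen subsets of $\omega_1$ with countable conditions, and let $G$ be $\mathbb C$-generic. In $V[G]$ define a finite support iteration $\langle\mathbb P_\alpha:\alpha\le\omega_2\rangle$ of robust forcing notions on $\omega_1$. Let $H$ be $\mathbb P_{\omega_2}$-generic, and put
\[
W_\alpha=V[G][H_\alpha],\qquad W=V[G][H].
\]
By the usual bookkeeping we arrange that
\begin{equation}\label{eq:book}
\parbox{0.85\textwidth}{for $\alpha<\omega_2$, every robust forcing of cardinality $\le\aleph_1$ in $W_\alpha$ has in $W$ a filter generic over $W_\alpha$.}
\end{equation}
Each $W_\alpha$ with $\alpha<\omega_2$ satisfies CH, and every subset of $\omega_1$ in $W$ belongs to one of them. So $W$ satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, Martin's axiom for $\sigma$-linked forcing, and the uniformization of all $2$-colourings of ladder systems. Theorem~\ref{thm:dich} follows from the next lemma.

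\begin{lemma}\label{lem:dich}
In $W$, if $|M|=\aleph_1$ and $\No(M)\le\aleph_1$, then $\No(M)=1$.
\end{lemma}

The plan is to add a generic model equivalent to $M$. Some condition decides its isomorphism type, and yet below any condition the generic model can be made isomorphic to any prescribed model equivalent to $M$. This resembles the proof that $\Delta^1_1$ sets have the Baire property after adding Cohen subsets \cite{FHK}. Some care is needed because $L_{\infty\omega_1}$-equivalence is not absolute.

\subsection{The Generic Model}

In $W$, let $\langle M_i:i<\omega_1\rangle$ list, possibly with repetitions, representatives with universe $\omega_1$ of all isomorphism types counted by $\No(M)$. The list may begin with any two of them, so it suffices to show that $M_0\cong M_1$.

A \emph{position} is a pair $(j,a)$, where $j<2$ and $a$ is an injective sequence of countable length in $M_j$. Write $(j,a)\sim(k,b)$ if $a$ and $b$ have the same length and $(M_j,a)\equiv(M_k,b)$ \emph{in $W$}. There is $\theta<\omega_2$ with the following two properties.
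\begin{enumerate}
\item The sequence $\langle M_i\rangle$, and the restriction of $\sim$ to the positions in $W_\theta$, belong to $W_\theta$.
\item If $(j,a)\sim(k,b)$ and $(j,a')$ is a position with $a'\supseteq a$, all in $W_\theta$, then there is $b'\supseteq b$ in $W_\theta$ with $(j,a')\sim(k,b')$.
\end{enumerate}
To see this, note that for $\alpha<\omega_2$ there are only $\aleph_1$ nice $\mathbb P_\alpha$-names for positions. In $V[G]$, choose for each pair of such names a maximal antichain in $\mathbb P_{\omega_2}$ deciding $\sim$. For a club of $\theta$, the antichains chosen for all $\alpha<\theta$ lie in $\mathbb P_\theta$. If $\theta$ also has cofinality $\omega_1$, every position in $W_\theta$ belongs to an earlier $W_\alpha$. Then the restriction of $\sim$ can be computed from $H_\theta$. Property (b) holds at the points of cofinality $\omega_1$ of another club, by Fact~\ref{fact:karp}(b) in $W$ and a closure argument.

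In $W_\theta$, let $\mathbb D_j$ be the set of positions $(j,a)$, ordered by end extension. Let $\mathbb G$ be the set of $\sim$-classes of positions, with the induced order. Under this order $\mathbb G$ is a tree, with the class of the empty positions as its root. Let $\pi_j:\mathbb D_j\to\mathbb G$ send a position to its class. By (b),
\begin{equation}\label{eq:lift}
\text{if }q\le\pi_j(p),\text{ then }q=\pi_j(p')\text{ for some }p'\le p.
\end{equation}
In particular, $\pi_j$ is onto.

The forcing $\mathbb P_\theta$, and suitable $\mathbb P_\theta$-names for $\langle M_i\rangle$, $\mathbb D_j$, $\mathbb G$ and $\pi_j$, are coded by a subset of $\omega_1$. So they belong to $V_0=V[G\res\theta']$ for some $\theta'<\omega_2$, and $V[G]$ is a $\mathbb C$-generic extension of $V_0$. Put $V_1=V_0[H_\theta]$. This model contains all the objects just listed, and it has the same countable sequences of ordinals as $W_\theta$.

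Suppose $g\in W$ is $\mathbb G$-generic over $V_1$. It contains exactly one class $g_\gamma$ of each length $\gamma<\omega_1$. Let $N_g$ be the model with universe $\omega_1$ such that, for every $(j,a)\in g_\gamma$, the sequence $a$ is a partial isomorphism from $N_g$ to $M_j$. This definition is absolute.

\begin{lemma}\label{lem:generic}
In $W$, $N_g\equiv M_0$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ consist of all $a\in W$ such that, for some $\gamma$, the position $(0,a)$ is $\sim$-equivalent to the members of $g_\gamma$. These are partial isomorphisms from $N_g$ to $M_0$. By Fact~\ref{fact:karp}(b), each of them extends within $\mathcal I$ to any greater countable length.

It remains to enlarge the range. Let $a\in\mathcal I$ have length $\gamma$, and let $\bar x$ be a countable sequence in $M_0$. Take $(0,a_0)\in g_\gamma$, and find $\bar y$ in $W$ with $(M_0,a_0,\bar y)\equiv(M_0,a,\bar x)$. Choose $\eta<\omega_1$ above all entries of $\bar y$. By \eqref{eq:lift}, the classes of the positions $(0,a_1)$ with $a_1\supseteq a_0$ and $\eta\subseteq\ran a_1$ form a set in $V_1$ that is dense below $g_\gamma$. Take such an $a_1$ whose class is in $g$. Find $a'$ with
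\[
(M_0,a_0,\bar y,a_1)\equiv(M_0,a,\bar x,a').
\]
Then $a'\in\mathcal I$ and $a'\supseteq a$, and the range of $a'$ contains all entries of $\bar x$.
\end{proof}

\subsection{All the Models Are Isomorphic}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
Work in $V_0$, below a condition of $H_\theta$ forcing that the names chosen above have the stated properties, including \eqref{eq:lift}. Let $\mathbb D_j^*$ and $\mathbb G^*$ be the corresponding term forcings. Their elements are the $\mathbb P_\theta$-names for conditions, modulo forced equality, and they are ordered by forced extension. By CH and the c.c.c. they have cardinality $\le\aleph_1$.

The forcing $\mathbb D_j^*$ is $\sigma$-closed. By the maximal principle, the induced map $\pi_j^*:\mathbb D_j^*\to\mathbb G^*$ is onto and satisfies \eqref{eq:lift}. So it is a projection, and $\mathbb G^*$ is $\sigma$-closed as well. Also by the maximal principle, evaluating by $H_\theta$ a filter generic over $V_0$ on one of these term forcings gives a filter generic over $V_1$ on $\mathbb D_j$ or $\mathbb G$. If $k$ is generic for $\mathbb G^*$, let $N(k)$ be the model $N_g$ for the resulting filter $g$.

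We use a standard absorption fact. Under CH, the product of a $\sigma$-closed forcing of cardinality $\le\aleph_1$ with the forcing for one Cohen subset of $\omega_1$ is, below every condition, equivalent to the latter forcing. Let $\mathbb Q$ be $\mathbb G^*$ or $\mathbb D_j^*$. It follows that, given any condition of $\mathbb Q\times\mathbb C$, we can write $V[G]$ as an extension of $V_0$ by a generic filter containing that condition. Since $H_\theta$ is generic over $V[G]$, the product lemma shows that this filter is generic over $V_1$, and that it generates $W_\theta$ over $V_1$.

First write $W_\theta=V_1[k][G']$ in this way, with $\mathbb Q=\mathbb G^*$. By Lemma~\ref{lem:generic}, there is $i<\omega_1$ such that $N(k)\cong M_i$ in $W$. An isomorphism appears in some $W_\eta$ with $\theta<\eta<\omega_2$. The iteration from $\theta$ to $\eta$ is robust in $W_\theta$ and has cardinality $\le\aleph_1$. So $W_\theta$ satisfies
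\begin{equation}\label{eq:Phi}
\text{some robust forcing of cardinality $\le\aleph_1$ forces $N(k)\cong M_i$.}
\end{equation}
Fix $(r,s)\in\mathbb G^*\times\mathbb C$ which forces \eqref{eq:Phi} over $V_1$, with $k$ replaced by its canonical name.

Now let $j<2$, and choose $p\in\mathbb D_j^*$ with $\pi_j^*(p)=r$. Write $W_\theta=V_1[d_j][G_j]$, where $d_j\times G_j$ is generic for $\mathbb D_j^*\times\mathbb C$ and contains $(p,s)$. Let $k_j$ be the filter generated by $\pi_j^*[d_j]$. Then $k_j\times G_j$ is generic for $\mathbb G^*\times\mathbb C$ over $V_1$ and contains $(r,s)$. Hence in $V_1[k_j][G_j]$ there is a robust forcing of cardinality $\le\aleph_1$ that forces $N(k_j)\cong M_i$.

The model $W_\theta$ is a generic extension of $V_1[k_j][G_j]$ with the same $\omega_1$, so this forcing is robust in $W_\theta$. By \eqref{eq:book}, $N(k_j)\cong M_i$ in $W$. On the other hand, $d_j$ yields a filter on $\mathbb D_j$ generic over $V_1$. Its union is a bijection from $\omega_1$ onto $M_j$, and by the definition of $N(k_j)$ this bijection is an isomorphism from $N(k_j)$ onto $M_j$.

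Therefore $M_0\cong M_i\cong M_1$ in $W$.
\end{proof}

\subsection{Remarks}

Lemma~\ref{lem:forget} needs Martin's axiom only for $\sigma$-centered forcing, so its conclusion holds in $W$. It follows that the conclusion of Theorem~\ref{thm:phi} fails in $W$. Thus the forcing notions $\mathbb P_c$ are the essential use of the full axiom in Theorem~\ref{thm:MA}.

Our method uses $2^{\aleph_0}=2^{\aleph_1}$, so it does not recover the GCH clause of \cite{SV646}. We have also not determined which gaps the set of values can have between $\aleph_1$ and $2^{\aleph_1}$, as \cite{SV718,SV719} do for weakly compact cardinals. In particular, we do not know whether $\MA$ alone implies that $\aleph_2$ is a value of $\No$ when the continuum is larger than $\aleph_2$.

\end{document}
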